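\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Wu's theorems]
{Schmidt Games and Nondense Forward Orbits: a Short Proof of Wu's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Schmidt games, Nondense orbits, Hausdorff dimension, Partially hyperbolic diffeomorphisms, Conformality}

\begin{document}

\begin{abstract}
Let $f:M\to M$ be a $C^{1+\theta}$ partially hyperbolic diffeomorphism which is conformal along its unstable distribution, and let $E(f,y)$ be the set of points whose forward orbit closure misses $y$. W.~Wu proved that $E(f,y)$ is winning for Schmidt games on each unstable manifold and has full Hausdorff dimension in each nonempty open subset of $M$. We derive both theorems from a single elementary strategy, which adapts an idea of Kleinbock and Weiss for homogeneous flows. The proof involves no counting of preimages, no absolute continuity and no conditional measures. It also shows that $E(f,y)$ is winning on $M$ itself.
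\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schmidt games and nondense orbits}
This paper gives a short proof of the two main theorems of Wu \cite{Wu1}. They concern the set
\[
E(f,y):=\Big\{z\in M:\ \inf_{k\ge 0}d(f^k(z),y)>0\Big\},
\]
where $f$ is a partially hyperbolic diffeomorphism of a compact manifold $M$ and $y\in M$. Such sets often have volume zero, and a standard way to show that they are large nonetheless is the game which Schmidt \cite{S} devised for badly approximable numbers. Assuming that $f$ is conformal on unstable manifolds, Wu showed that $E(f,y)$ is winning on every unstable manifold, and that it has full Hausdorff dimension in every nonempty open subset of $M$.

\subsection{Earlier work}
Urba\'nski \cite{U} proved that nondense orbits have full dimension for expanding maps and transitive Anosov diffeomorphisms. The winning property was obtained for toral endomorphisms by Dani \cite{D} and Broderick--Fishman--Kleinbock \cite{BFK}, and for expanding circle maps and certain Anosov diffeomorphisms of $\mathbb T^2$ by Tseng \cite{T1,T2}.

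The proof in \cite{Wu1} follows \cite{BFK}. The components of the preimages of a small rectangle at $y$ are sorted by size and counted. A volume argument lets Alice discard a fixed proportion of them at each turn, so that none survives a long block of turns. A second argument gives the dimension in $M$: it constructs measures on the unstable leaves, makes them depend measurably on the leaf, and integrates them using absolute continuity of the unstable foliation.

Wu later removed conformality from the dimension statement by means of a modified game \cite{Wu2}; that extension is not treated here. For games on the whole manifold, the closest result is the following.

\begin{theorem}[cf. \cite{Wu3}]\label{anosov}
If $f$ is a $C^2$ Anosov diffeomorphism, conformal on unstable manifolds, then $E(f,y)$ is winning on $M$.
\end{theorem}

Its proof combines the counting scheme with the regularity of stable holonomies. For conformal expanding maps, \cite{Wu3} uses the potential game of \cite{FSU} instead, and Ji \cite{Ji} has recently adapted this to rational maps. That route still counts preimages, and it needs the equivalence of the potential and absolute games.

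\subsection{Idea of the proof}
Alice aims at the finite set $F=\{y,f(y),\dots,f^N(y)\}$ instead of the point $y$. At each turn she iterates Bob's ball until it reaches a fixed size $\delta$, and moves away from $F$ at that one time. These times advance by at most $N$ per turn, where $N$ does not depend on $\delta$. So $\delta$ can be taken much smaller than the distances between the points of $F$, and then there is only one point to avoid at each turn. An orbit that came very close to $y$ would be close to $F$ at the next of these times, which Alice has prevented.

The device of avoiding an orbit segment of the target at sampled times, by choosing one of two moves, appears in the work of Kleinbock and Weiss on homogeneous flows \cite[Section 6]{KW2}, where the times form an arithmetic progression. Here the times depend on Bob's moves, and we control them by the classical bounded distortion estimate. We prove that estimate on round balls of $M$ and not only along leaves. The same strategy therefore wins on $M$, and Wu's second argument becomes unnecessary.

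\section{Formulation of results}

Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $n$, with distance $d$, and $f$ is a $C^{1+\theta}$ diffeomorphism of $M$, $\theta>0$. We assume that $f$ is \emph{partially hyperbolic}. Thus $Tf$ preserves a splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^u\neq 0$, and for unit vectors $v^s,v^c,v^u$ in the three summands at any point $z$,
\[
\|T_zf v^s\|\le\|T_zf v^c\|\le\|T_zf v^u\|,\qquad \|T_zf v^s\|<1<\|T_zf v^u\|.
\]
As in \cite{Wu1}, we take as given the basic facts about the splitting (cf. \cite{BP,HPS}). The references state them for strict domination; strictness plays no further part below.
\begin{itemize}
\item[(H)] The distributions $E^s,E^c,E^u$ are H\"older continuous.
\item[(U)] $E^u$ is tangent to an $f$-invariant foliation $W^u$ with $C^1$ leaves, which are complete in their induced length metrics. In normal coordinates at $q\in M$, a neighborhood of $q$ in $W^u(q)$ is the graph of a $C^1$ map $h_q$ from a ball of fixed radius in $E^u_q$ to $(E^u_q)^\perp$. Here $h_q(0)=0$, and $Dh_q(v)\to0$ as $v\to0$, uniformly in $q$.
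\end{itemize}

Our standing hypothesis is that $f$ is \emph{conformal on unstable manifolds}: every $T_zf|_{E^u_z}$ is a similarity. This is automatic if $\dim E^u=1$, so it covers both cases in \cite{Wu1}. Let $x,y\in M$ be arbitrary and put $E_x(f,y):=E(f,y)\cap W^u(x)$.

\begin{main}\label{main1}
$E_x(f,y)$ is $\alpha$-winning on $W^u(x)$ for every $0<\alpha<1/2$.
\end{main}

\begin{main}\label{main2}
$E(f,y)$ is $\alpha$-winning on $M$ for some $\alpha>0$ independent of $y$. Moreover, $\dim_H(E(f,y)\cap V)=n$ for every nonempty open $V\subset M$.
\end{main}

\begin{corollary}\label{countable}
Let $Y\subset M$ be countable and $E(f,Y):=\bigcap_{y\in Y}E(f,y)$. Let $X$ be $M$ or an unstable manifold. Then $E(f,Y)\cap X$ is winning on $X$, and it meets every nonempty open subset of $X$ in a set of Hausdorff dimension $\dim X$.
\end{corollary}

These statements contain both main theorems of \cite{Wu1} and their corollaries. The range of $\alpha$ obtained there on unstable manifolds is $\alpha<1/3$. The first assertion of Main Theorem \ref{main2} extends Theorem \ref{anosov}, and we know of no earlier proof of it in this generality.

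Section 3 recalls the game, Section 4 gives the strategy, and Section 5 deduces the statements on dimension. All balls are closed. We write $B(z,r)$ for a ball in $M$. If $X$ is $M$ or an unstable manifold, $d^X$ is its length metric and $B^X(z,r)$ is a ball for $d^X$. Note that $B^X(z,r)\subset B(z,r)$.

\section{Schmidt games}

Let $X$ be a complete metric space, $S\subset X$, and $0<\alpha,\beta<1$. In the $(\alpha,\beta)$-game, Bob and Alice alternately choose balls
\[
B_0\supset A_0\supset B_1\supset A_1\supset\cdots,
\]
each given by a center and a radius. Bob's first ball $B_0$ is arbitrary. The radius of Alice's ball $A_i$ is $\alpha$ times that of $B_i$, and the radius of $B_{i+1}$ is $\beta$ times that of $A_i$. Alice wins if the common point $z_\infty$ of the balls lies in $S$. If she has a winning strategy for every $\beta$, then $S$ is \emph{$\alpha$-winning}. It is \emph{winning} if this holds for some $\alpha$.

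The next fact is needed only for Corollary \ref{countable}.

\begin{proposition}[{\cite[Theorem 2]{S}}]\label{intersection}
For fixed $\alpha$, the class of $\alpha$-winning subsets of $X$ is closed under countable intersections.
\end{proposition}

\section{Schmidt games on unstable manifolds and on the manifold}

\subsection{Two lemmas}
Put
\[
\lambda(z):=\|T_zf|_{E^u_z}\|,\qquad \lambda_k(z):=\prod_{j=0}^{k-1}\lambda(f^j(z)),\qquad \lambda_0(z):=1.
\]
Let $\sigma_1:=\min_z\lambda(z)$ and $\sigma_2:=\max_z\|T_zf\|$. Then $1<\sigma_1\le\lambda\le\sigma_2$, and $f$ is $\sigma_2$-Lipschitz. Since the splitting is continuous, there is $K\ge1$ such that the components of any tangent vector $v$ satisfy $\|v^s\|+\|v^c\|+\|v^u\|\le K\|v\|$. The map $T_zf^k$ stretches each component by at most $\lambda_k(z)$, and by conformality it stretches the unstable one by exactly that factor. Hence
\begin{equation}\label{e:stretch}
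\begin{aligned}
\|T_zf^kv\|&=\lambda_k(z)\|v\| &&\text{for } v\in E^u_z,\\
\|T_zf^kv\|&\le K\lambda_k(z)\|v\| &&\text{for } v\in T_zM.
\end{aligned}
\end{equation}

\begin{lemma}[Bounded distortion]\label{BD}
For every $\kappa>1$ there is $\delta_0>0$ with the following property. If $z\in M$, $\rho>0$ and $k\ge0$ satisfy $\lambda_k(z)\rho\le\delta_0$, then
\[
\kappa^{-1}\le\frac{\lambda_k(w)}{\lambda_k(z)}\le\kappa\qquad\text{for all } w\in B(z,\rho).
\]
\end{lemma}

\begin{proof}
As $Tf$ and $E^u$ are H\"older continuous, there are $H,\tau>0$ such that $|\log\lambda(w)-\log\lambda(w')|\le H\,d(w,w')^\tau$ on $M$. Define $\delta_0$ by
\[
\frac{H(K\kappa\delta_0)^\tau}{\sigma_1^\tau-1}=\log\kappa .
\]
We use induction on $k$, the case $k=0$ being trivial. For $j<k$ we have $\lambda_j(z)\rho\le\sigma_1^{j-k}\delta_0\le\delta_0$, so $\lambda_j\le\kappa\lambda_j(z)$ on $B(z,\rho)$ by the inductive hypothesis. Applying \eqref{e:stretch} along a shortest geodesic from $z$ to $w$ gives
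\[
d(f^j(z),f^j(w))\le K\kappa\lambda_j(z)\rho\le K\kappa\delta_0\,\sigma_1^{j-k}.
\]
Therefore
\[
\Big|\log\frac{\lambda_k(w)}{\lambda_k(z)}\Big|\le\sum_{j=0}^{k-1}H\big(K\kappa\delta_0\,\sigma_1^{j-k}\big)^\tau\le\log\kappa. \qedhere
\]
\end{proof}

\begin{lemma}[Leaving a finite set]\label{leave}
For every $\kappa>1$ and every nonempty finite set $F\subset M$ there is $\delta_1>0$ with the following property. If $q\in M$ and $0<s\le\delta_1$, then some $C^1$ curve of length $s$ in $W^u(q)$ joins $q$ to a point $p$ with $d(p,F)\ge s/\kappa$.
\end{lemma}

\begin{proof}
Take the part of the graph of $h_q$ lying over a line through $0$ in $E^u_q$, and parametrize it by arc length as a curve $c$ with $c(0)=q$. By (U), in normal coordinates $c(\pm s)=\pm s\,c'(0)+o(s)$. Hence $d(c(-s),c(s))=2s+o(s)$ as $s\to0$, uniformly in $q$. Choose $\delta_1$ so small that distinct points of $F$ are at least $4\delta_1$ apart, and that
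\begin{equation}\label{e:ends}
d(c(-s),c(s))\ge 2s/\kappa\qquad\text{for all } q\in M,\ 0<s\le\delta_1.
\end{equation}
Suppose there were $y_+,y_-\in F$ with $d(c(\pm s),y_\pm)<s/\kappa$. Then $d(y_+,y_-)<4s$, so $y_+=y_-$, and the triangle inequality contradicts \eqref{e:ends}. Thus one of the two points $c(\pm s)$ serves as $p$.
\end{proof}

\subsection{The winning strategy}

\begin{theorem}\label{winning}
Let either $X=W^u(x)$ and $C=1$, or $X=M$ and $C=K$. Then $E(f,y)\cap X$ is $\alpha$-winning on $X$ for every $0<\alpha<1/(2C)$.
\end{theorem}

\begin{proof}
In both cases $X$ contains the unstable manifold of each of its points, and by \eqref{e:stretch} we have $\|T_zf^kv\|\le C\lambda_k(z)\|v\|$ for $v\in T_zX$.

Fix $0<\beta<1$. Choose $\kappa>1$, and then a positive integer $N$, so that
\begin{equation}\label{e:constants}
\gamma:=\frac1{2\kappa^2}-C\kappa\alpha>0,\qquad \sigma_1^N\alpha\beta\ge\kappa.
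\end{equation}
Let $F:=\{y,f(y),\dots,f^N(y)\}$, and take $\delta_0,\delta_1$ from Lemmas \ref{BD} and \ref{leave}.

Alice plays concentric balls until Bob chooses a ball whose radius $\delta$ satisfies $\sigma_2\delta\le\min\{\delta_0,\delta_1\}$. We number the turns from this one, so that Bob's balls are $B_i=B^X(z_i,\rho_i)$ with $\rho_i=(\alpha\beta)^i\delta$, $i\ge0$. Define
\[
k_i:=\min\{k\ge0:\ \lambda_k(z_i)\rho_i\ge\delta\},\qquad t_i:=\lambda_{k_i}(z_i)\rho_i .
\]
Since $1<\sigma_1\le\lambda\le\sigma_2$, we have
\[
k_0=0,\qquad k_i\to\infty,\qquad \delta\le t_i\le\sigma_2\delta .
\]
In particular, Lemma \ref{BD} applies to $z_i,\rho_i,k_i$.

\smallskip
\emph{Step 1: Alice can choose $A_i$ so that}
\begin{equation}\label{e:move}
d(f^{k_i}(w),F)\ge\gamma\delta\qquad\text{for all } w\in A_i .
\end{equation}
We drop the index $i$. Apply Lemma \ref{leave} with $q=f^k(z)$ and $s=t/(2\kappa)$. It gives an unstable curve $c$ of length $s$ from $f^k(z)$ to a point $p$ with
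\[
d(p,F)\ge t/(2\kappa^2).
\]
The curve $f^{-k}\circ c$ runs in $W^u(z)\subset X$ from $z$ to $a:=f^{-k}(p)$. Any initial arc of it with length $\ell\le\rho$ stays in $B(z,\rho)$. For such an arc, \eqref{e:stretch} and Lemma \ref{BD} give $\kappa^{-1}\lambda_k(z)\ell\le s$, that is, $\ell\le\rho/2$. So no initial arc has length $\rho$, and the bound applies to the whole curve. Hence $d^X(z,a)\le\rho/2$.

Alice plays $A:=B^X(a,\alpha\rho)$, which is legal because $\alpha<1/2$. A curve in $X$ that starts at $a$ and has length at most $\rho/2$ stays in $B(z,\rho)$, so $f^k$ multiplies its length by at most $C\kappa\lambda_k(z)$. Thus every $w\in A$ satisfies $d(f^k(w),p)\le C\kappa\alpha t$, and
\[
d(f^k(w),F)\ge\frac{t}{2\kappa^2}-C\kappa\alpha t=\gamma t\ge\gamma\delta .
\]

\smallskip
\emph{Step 2: $k_{i+1}\le k_i+N$.}
Since $z_{i+1}\in B(z_i,\rho_i)$, Lemma \ref{BD} and \eqref{e:constants} give
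\[
\lambda_{k_i+N}(z_{i+1})\rho_{i+1}\ \ge\ \sigma_1^N\lambda_{k_i}(z_{i+1})\,\alpha\beta\rho_i\ \ge\ \frac{\sigma_1^N\alpha\beta}{\kappa}\,t_i\ \ge\ \delta .
\]
The claim follows from the minimality of $k_{i+1}$.

\smallskip
\emph{Step 3: $z_\infty\in E(f,y)$.}
Given $k\ge0$, let $i$ be the first index with $k_i\ge k$. By Step 2 and $k_0=0$, we have $0\le k_i-k\le N$, so $f^{k_i-k}(y)\in F$. As $z_\infty\in A_i$, \eqref{e:move} yields
\[
\gamma\delta\le d\big(f^{k_i}(z_\infty),f^{k_i-k}(y)\big)\le\sigma_2^N\,d(f^k(z_\infty),y).
\]
Thus the whole forward orbit of $z_\infty$ stays at distance at least $\gamma\delta\sigma_2^{-N}$ from $y$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
This is the case $X=W^u(x)$ of Theorem \ref{winning}.
\end{proof}

\begin{remark}
The choices are made in the order $\kappa$, $N$, $F$, $\delta$. A periodic point $y$ needs no separate treatment, since Lemma \ref{leave} involves only the distances between distinct points of $F$.
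\end{remark}

\section{Full Hausdorff dimension on the manifold}

No more dynamics is needed. The following lemma is well known (cf. \cite{S} and \cite[Proposition 5.1]{KW1}), and we include the usual proof for completeness.

\begin{lemma}\label{dimension}
Let $X$ be $M$ or an unstable manifold, and let $S\subset X$ be $\alpha$-winning. Then $\dim_H(S\cap U)=\dim X$ for every nonempty open $U\subset X$.
\end{lemma}

\begin{proof}
Let $m=\dim X$. Fix a ball $B_0\subset U$ of small radius $\rho_0$, well inside the domain of a bi-Lipschitz chart. A cubic grid in this chart gives a constant $b>0$ with the following property. For all small $\beta$, each ball of radius $r\le\rho_0$ in $B_0$ contains $J:=\lceil b\beta^{-m}\rceil$ balls of radius $\beta r$ at mutual distances at least $\beta r$.

Let Bob open the $(\alpha,\beta)$-game with $B_0$, and let Alice follow a winning strategy. Bob answers each of her moves with one of these $J$ balls, chosen uniformly and independently. The distribution $\mu$ of $z_\infty$ is a probability measure on a compact subset of $S\cap U$. There are $J^i$ equally likely possibilities for $B_i$. They have radius $\rho_i=(\alpha\beta)^i\rho_0$ and lie at mutual distances at least $\rho_i$. A Borel set $D$ with $\rho_{i+1}\le\operatorname{diam}D<\rho_i$ meets at most one of them, so
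\[
\mu(D)\le J^{-i}\le\Big(\frac{\operatorname{diam}D}{\rho_1}\Big)^h,\qquad\text{where } h:=\frac{\log J}{\log(1/(\alpha\beta))}.
\]
Also $\mu$ has no atoms. Hence $\sum_j(\operatorname{diam}D_j)^h\ge\rho_1^h$ for every countable cover of $S\cap U$ by Borel sets $D_j$ of diameter less than $\rho_0$. So $\dim_H(S\cap U)\ge h$, and $h\to m$ as $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
By Theorem \ref{winning} with $X=M$, the set $E(f,y)$ is $\alpha$-winning on $M$ for every $0<\alpha<1/(2K)$. Lemma \ref{dimension} gives its dimension in $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{countable}]
The range of $\alpha$ in Theorem \ref{winning} is the same for all $y$. By Proposition \ref{intersection}, $E(f,Y)\cap X$ is winning on $X$, and Lemma \ref{dimension} applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
M.~Brin and Ja.~Pesin, \emph{Partially hyperbolic dynamical systems}, Math. USSR-Izv. 8 (1974), 177--218.

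\bibitem{BFK}
R.~Broderick, L.~Fishman and D.~Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011), 1095--1107.

\bibitem{D}
S.~G.~Dani, \emph{On orbits of endomorphisms of tori and the Schmidt game}, Ergodic Theory Dynam. Systems 8 (1988), 523--529.

\bibitem{FSU}
L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem{HPS}
M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Ji}
H.~Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796 (2026).

\bibitem{KW1}
D.~Kleinbock and B.~Weiss, \emph{Modified Schmidt games and Diophantine approximation with weights}, Adv. Math. 223 (2010), 1276--1298.

\bibitem{KW2}
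D.~Kleinbock and B.~Weiss, \emph{Modified Schmidt games and a conjecture of Margulis}, J. Mod. Dyn. 7 (2013), 429--460; arXiv:1001.5017.

\bibitem{S}
W.~M.~Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{T1}
J.~Tseng, \emph{Schmidt games and Markov partitions}, Nonlinearity 22 (2009), 525--543.

\bibitem{T2}
J.~Tseng, \emph{Nondense orbits for Anosov diffeomorphisms of the $2$-torus}, Real Anal. Exchange 41 (2016), 307--314.

\bibitem{U}
M.~Urba\'nski, \emph{The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system}, Nonlinearity 4 (1991), 385--397.

\bibitem{Wu1}
W.~Wu, \emph{Schmidt games and nondense forward orbits of certain partially hyperbolic systems}, arXiv:1311.5309 (2013); Ergodic Theory Dynam. Systems, doi:10.1017/etds.2014.136.

\bibitem{Wu2}
W.~Wu, \emph{Modified Schmidt games and non-dense forward orbits of partially hyperbolic systems}, arXiv:1504.01835 (2015).

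\bibitem{Wu3}
W.~Wu, \emph{On non-dense orbits of certain non-algebraic dynamical systems}, arXiv:1507.08149 (2015).

\end{thebibliography}

\end{document}
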